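\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\brho}{{\bm{\rho}}}
\newcommand{\bord}{\partial_\infty}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On triples of ideal chambers in Euclidean buildings of arbitrary type}
\author{Claude}
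\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the geometry of a triple of ideal chambers in a real Euclidean building of any type and rank. The triple ratio is replaced by a convex polyhedron. Its faces give the intersections of the flats joining the chambers, and its bounded faces form a contractible complex of flat polytopes in the building. For every crystallographic Weyl group we give the complete list of the polytopes that occur as cells. In type $A_2$ this gives Parreau's alternative between a segment and a flat triangle.
\end{abstract}

\maketitle

\section*{Introduction}

Three distinct ends of a tree span a tripod. In a Euclidean building of higher rank, three pairwise opposite ideal chambers $c_1,c_2,c_3$ are joined by three flats $A_{12},A_{23},A_{31}$, whose intersection $I$ may be empty. The relative position of these flats is the metric counterpart of the invariants of triples of flags used by Fock and Goncharov \cite{FG}.

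In type $A_2$ this position was determined by Parreau \cite{Par15}. For a generic triple of flags $c_i=(p_i,D_i)$, either $I$ is a segment (type ``tripod''), or the flats $A_p$ and $A_D$ spanned by the points and by the lines meet in a flat singular triangle (type ``flat''). The size of the segment or triangle is given by a geometric triple ratio. In type $A_{n-1}$, Martone \cite{Mar} computed the intersections of the flats for \emph{positive} triples in asymptotic cones. In locally finite buildings of any type, Ciobotaru and Le Bars \cite{CL} compared two notions of genericity and attached a barycenter to generic triples.

In this article we extend Parreau's classification to all types and ranks, with no positivity or local finiteness assumption.

Let $X$ be a real Euclidean building, possibly exotic, with model flat $(\Aa,W)$. We assume that $X$ is metrically complete. Any Euclidean building embeds in a complete one of the same type (see \cite{Str}), so this does not restrict the relative positions of the flats. Let $C\subset\Aa$ be the closed model Weyl chamber, $w_0$ the longest element of $W$, and $\Phi\subset\Aa$ a $W$-invariant set of roots, with one pair $\pm\alpha$ for each wall. Let $\rho$ be half the sum of the positive roots. A \emph{Weyl polyhedron} is a subset of $\Aa$ defined by inequalities $\sca{\alpha}{x}\le a_\alpha$ with $\alpha\in\Phi$. A bounded one is a \emph{Weyl polytope}.

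Let $T=(c_1,c_2,c_3)$ be a triple of ideal chambers. We call $T$ \emph{generic} if the $c_i$ are pairwise opposite and $\bord A_{12}\cap\bord A_{23}\cap\bord A_{31}=\emptyset$. This is Parreau's condition in type $A_2$, and the ideal-genericity of \cite{CL}. Let $r_i:X\to\Aa$ be the retraction centered at $c_i$, which is defined up to a constant, and put
\[b=-(r_1,r_2,r_3):X\to\Aa^3 .\]
A \emph{weight} is an element $\Lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $C^3$. It is \emph{regular} if each $\lambda_i$ is interior to $C$. The function $f_\Lambda=\sca{\Lambda}{b}$ is a weighted sum of three Busemann functions. We denote its infimum by $H(\Lambda)$ and its set of minimizers by $M_\Lambda$. The \emph{triple ratio polyhedron} of $T$ is
\[E(T)=b(X)+(C^\vee)^3\subset\Aa^3,\qquad C^\vee=\{v\in\Aa:\ \sca{v}{\lambda}\ge0\text{ for all }\lambda\in C\}.\]
It is defined up to translation. We write $E_\Lambda$ for the set of points of $E(T)$ where $\sca{\Lambda}{\cdot}$ is minimal, and $\brho=(\rho,\rho,\rho)$.

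\begin{theorem}[Structure]\label{thm-structure}
Let $T$ be any triple of ideal chambers of $X$.
\begin{enumerate}
\item There is a finite set of weights $\mathcal R$, depending only on $W$, such that
\[E(T)=\{q\in\Aa^3:\ \sca{\Lambda}{q}\ge H(\Lambda)\text{ for all }\Lambda\in\mathcal R\}.\]
Moreover $M_\Lambda\neq\emptyset$ whenever $H(\Lambda)$ is finite.
\item Suppose that $M_\Lambda\ne\emptyset$ and that $\lambda_i$ is interior to $C$. Then $r_i$ maps $M_\Lambda$ isometrically onto $-\pr_i(E_\Lambda)$, which is a Weyl polyhedron. The union of the Weyl chambers from the points of $M_\Lambda$ to $c_i$ is convex, and $r_i$ is isometric on it.
\item Suppose that the $c_i$ are pairwise opposite. Then $A_{12}=M_{(\rho,\rho,0)}$ and $A_{12}\cap A_{13}=M_{(2\rho,\rho,\rho)}$, and similarly for the other indices. The intersection $I$ is nonempty if and only if
\[2H(\brho)=H(\rho,\rho,0)+H(0,\rho,\rho)+H(\rho,0,\rho),\]
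and then $I=M_\brho$. The set $M_\brho$ is always nonempty, and it is compact if and only if $T$ is generic.
\item If $T$ is generic, then $b$ maps the union of the bounded sets $M_\Lambda$, for $\Lambda$ regular, homeomorphically onto the union of the bounded faces of $E(T)$. This union is a finite contractible complex of flat polytopes.
\end{enumerate}
\end{theorem}

We call the complex in (iv) the \emph{core} of $T$, and its cell $M_\brho$ the \emph{central polytope}. In type $A_2$ the central polytope is Parreau's segment or triangle. In the algebraic case $E(T)$ is given by the absolute values of the polynomial invariants of $T$. For $\SL_3$ it is then equivalent to the geometric triple ratio (Section \ref{ss-alg}).

We now classify the cells. Assume that $\Phi$ is a crystallographic root system, and let $G$ be the corresponding simply connected group. The \emph{Horn cone} $\Gamma(W)\subset C^3$ is the set of weights for which some triple of complex flags of $G$ is semistable. It is a polyhedral cone with explicitly known inequalities \cite{KLM1,BK}, which are Horn's inequalities in type $A$.

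A \emph{type} $\tau=(\zz,w_1,w_2,w_3)$ consists of an intersection of walls $\zz\subset\Aa$ and of elements $w_1=1,w_2,w_3$ of $W_\zz\backslash W$, where $W_\zz$ is the pointwise stabilizer of $\zz$. Fix a regular weight $\Lambda$ and put $\mu_i=w_i\lambda_i$. We call $\tau$ \emph{$\Lambda$-admissible} if
\begin{itemize}
\item $\mu_1+\mu_2+\mu_3$ is orthogonal to $\zz$, and
\item the projections of the $\mu_i$ to $\zz^\perp$, taken modulo $W_\zz$, form an interior point of $\Gamma(W_\zz)$.
\end{itemize}
For a root $\alpha$, let $m(\alpha)$ be the number of indices $i$ with $\sca{\alpha}{\mu_i}>0$. For a unit vector $\nu\in\zz$, let $\Phi(\nu)$ be the set of roots whose projection to $\zz$ is a positive multiple of $\nu$, and put
\[e(\nu)=\sum_{\alpha\in\Phi(\nu)}\bigl(m(\alpha)-1\bigr).\]
A \emph{$\tau$-polyhedron} is a translate in $\Aa$ of a set with nonempty interior in $\zz$ of the form
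\begin{equation}\label{eq-shape}
\{x\in\zz:\ \sca{\nu}{x}\le a_\nu\text{ for all }\nu\text{ with }e(\nu)>0\},\qquad a_\nu\in\RR\cup\{+\infty\}.
\end{equation}

\begin{theorem}[Classification]\label{thm-class}
Let $W$ be crystallographic and let $\Lambda$ be a regular weight.
\begin{enumerate}
\item Let $T$ be a triple in any complete Euclidean building with Weyl group $W$, with $M_\Lambda\neq\emptyset$. There is a $\Lambda$-admissible type $\tau$ such that $r_1(M_\Lambda)$ is a $\tau$-polyhedron and each $r_i-w_i^{-1}r_1$ is constant on $M_\Lambda$.
\item Conversely, for every $\Lambda$-admissible $\tau$, every $\tau$-polyhedron arises in this way in the building of $G$ over the field of Hahn series $\CC((t^\RR))$. If the polyhedron is bounded, then $T$ can be chosen generic.
\end{enumerate}
\end{theorem}

For $\Lambda=\brho$ the set \eqref{eq-shape} is bounded as soon as all the $a_\nu$ are finite, so every admissible type occurs for a generic triple. Parreau's two cases take the following general form.

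\begin{corollary}[Types ``tripod'' and ``flat'']\label{cor-types}
Let $T$ range over the generic triples in all complete buildings with a given crystallographic Weyl group $W$.
\begin{enumerate}
\item The nonempty sets $r_1(I)$ are exactly the Weyl polytopes parallel to a subspace of $\Fix(w_0)$.
\item The central polytopes of dimension $\dim\Aa$ are exactly the polytopes with nonempty interior of the form $\{x:\sca{\alpha}{x}\le a_\alpha\text{ whenever }m(\alpha)=2\}$, where $w_1\rho+w_2\rho+w_3\rho=0$. In type $A_{n-1}$ they exist if and only if $n$ is odd.
\end{enumerate}
\end{corollary}

In higher rank there are intermediate types, which we make explicit in type $A_{n-1}$ in Section \ref{ss-compl}. We do not list the possible polyhedra $E(T)$ themselves. In fact we show there that, in contrast with Theorem \ref{thm-class}, this list depends on the characteristic of the residue field already in type $A_6$.

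Several ideas used below come from earlier work. Weighted Busemann functions and their slopes were studied by Kapovich, Leeb and Millson \cite{KLM1,KLM2} and by Balser \cite{Bal}. The link between minima of such functions, invariants and semistable reduction goes back to Burnol \cite{Bur}; see \cite{SW,GO} for recent versions in buildings. The core is modeled on the tight span of Dress \cite{Dre}. The tangent space count behind $e(\nu)$ is the usual one in the Horn problem, see \cite{BK}. Finally, facets governed by nonsplit extensions appear in the theory of stable lattices around Ribet's lemma, see \cite{BG}.

\section{Preliminaries}

\subsection{Euclidean buildings}
We refer to \cite{Par00,KL} for the following facts. The group $W$ is assumed to fix no nonzero vector.

Let $c$ be an ideal chamber. On each flat containing $c$ in its boundary, the retraction $r_c$ is the inverse of a marking that sends $C$ to $c$. It is $1$-Lipschitz on $X$. For $\lambda\in C$, the function $-\sca{\lambda}{r_c}$ is $|\lambda|$ times a Busemann function of the point of type $\lambda$ in $c$, so it is convex. It does not increase under the nearest point projection to a closed convex set containing $c$ in its boundary.

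Every germ of Weyl chamber lies in a flat containing $c$ in its boundary. So, if $\iota:C\to X$ is a Weyl chamber with tip $x$, there is $w\in W$ with
\begin{equation}\label{eq-local}
r_c(\iota(u))=r_c(x)+wu\qquad\text{for all small }u\in C.
\end{equation}

The space of directions $\Sigma_xX$ is a spherical building with Weyl group $W$, not necessarily thick. We write $c(x)$ for the germ at $x$ of the Weyl chamber from $x$ to $c$, and $T(x)=(c_i(x))_i$. If $c$ and $c'$ are opposite, then $x$ lies in the flat joining them if and only if $c(x)$ and $c'(x)$ are opposite.

\subsection{Slopes and the Horn cone}\label{ss-slopes}
Let $(d_1,d_2,d_3)$ be chambers of a spherical building $\Sigma$, let $\Lambda$ be a weight, and let $\xi_i\in d_i$ be the point of type $\lambda_i$. The \emph{slope} at $v\in\Sigma$ is
\[-\sum_i|\lambda_i|\cos\sphericalangle(v,\xi_i).\]
Its homogeneous extension is the function $f_\Lambda$ of the Euclidean building $\Cone(\Sigma)$, and is linear on the cone over each chamber. The triple is \emph{semistable} if the slope is everywhere nonnegative, and \emph{stable} if it is everywhere positive. In the semistable case the zero set of the slope is a subcomplex.

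In a Euclidean building $X$, the directional derivative of $f_\Lambda$ at $x$ is the slope of $T(x)$. Hence $x\in M_\Lambda$ if and only if $T(x)$ is semistable. By \eqref{eq-local}, the zero set of the slope is then the set $\Sigma_xM_\Lambda$ of directions tangent to $M_\Lambda$.

Semistability and stability may be tested at vertices. As a function of $\Lambda$, the slope at a vertex is one of the finitely many nonzero linear forms $-\sca{\sum w_i\lambda_i}{\omega}$, where $w_i\in W$ and $\omega$ is a unit vector on an extreme ray of $C$. Their kernels cut $C^3$ into a finite fan $\mathcal F$. The weights for which a given triple is semistable form a convex union of cones of $\mathcal F$, and those for which it is stable form an open subset of $C^3$. We let $\mathcal R$ be a set of generators of the rays of $\mathcal F$.

Now let $W$ be crystallographic, and let $\Sigma$ be the building of $G(\CC)$. Semistability is then that of geometric invariant theory \cite[\S4]{KLM1}, and is a Zariski open condition. Since $\mathcal F$ is finite, a general triple is semistable for all weights in $\Gamma(W)$. It is therefore stable for all weights interior to $\Gamma(W)$.

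\begin{theorem}[Kapovich--Leeb--Millson]\label{thm-KLM}
If a spherical building with crystallographic Weyl group $W$, thick or not, contains a triple that is semistable for $\Lambda$, then $\Lambda\in\Gamma(W)$.
\end{theorem}

Indeed, by \cite[Theorem 1.2]{KLM2} the semistable weights on $\Sigma$ are the vector side lengths of the triangles in $\Cone(\Sigma)$. The building $\Sigma$ is thick for a reflection subgroup of $W$. So these triangles can be transferred to the cone over the complex building by \cite[Addendum 3.3]{KLM2}.

\subsection{Algebraic case}\label{ss-BT}
Let $k$ be an algebraically closed field and $\KK=k((t^\RR))$, with $\log|t|=-1$ and valuation ring $\OO$. This field is spherically complete, so the building $X$ of $G(\KK)$ is complete \cite[\S7.5]{BT}.

We identify $\Aa$ with the standard flat. For $x\in\Aa$, let $t^x$ be the element of the standard maximal torus on which each character $\lambda$ takes the value $t^{-\sca{\lambda}{x}}$. It translates $\Aa$ by $x$, and the root subgroups satisfy
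\begin{equation}\label{eq-conj}
t^{-x}\,x_\alpha(a)\,t^{x}=x_\alpha\bigl(t^{\sca{\alpha}{x}}a\bigr).
\end{equation}
The group $G(\KK)$ is transitive on $X$, and the stabilizer of $0$ is $G(\OO)$. The building $\Sigma_0X$ is that of $G(k)$, and $c\mapsto c(0)$ is the reduction map.

Generic triples contain a nonempty Zariski open set, over $k$ as well as over $\KK$. To see this, let $c_1,c_2$ be opposite and let $c_3$ be opposite to all the chambers of $\bord A_{12}$. Every vertex of $\bord A_{12}$ is opposite to a vertex of $c_3$. Hence $\bord A_{12}\cap\bord A_{i3}=c_i$ for $i=1,2$, and the triple is generic.

The subgroup of $G(\OO)$ of elements congruent to $1$ modulo $t^N$ is Zariski dense. For large $N$ it fixes any given ball pointwise. Moving the $c_i$ by elements of this subgroup gives the following.

\begin{lemma}\label{lem-perturb}
Given a triple $T$ and a ball of $X$, there is a generic triple with the same retractions and the same germs as $T$ on this ball.\qed
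\end{lemma}

\section{Minimal sets}

In this section and in Sections \ref{ss-poly} and \ref{ss-flats}, $W$ is an arbitrary finite reflection group.

\begin{lemma}\label{lem-attain}
Let $g=\max_j(f_{\Lambda_j}-a_j)$, for finitely many weights $\Lambda_j$ and real numbers $a_j$. If $g$ is bounded below, then its set of minimizers $M$ is nonempty, and $g-\min g\ge\delta\, d(\cdot,M)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $\iota$ be a Weyl chamber with tip $y$. By \eqref{eq-local}, for small $u$ we have $g(\iota(u))=g(y)+\ell(u)$, where $\ell$ is a maximum of linear forms. The function $\ell$ belongs to a finite set independent of $y$ and $\iota$. So there is $\delta>0$ such that every $\ell$ taking a negative value on $C$ takes a value less than $-\delta$ at some unit vector of $C$. Since $g$ is convex, for every $y\notin M$ there is thus $y'$ with $g(y')<g(y)-\delta d(y,y')$.

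Let $x\in X$. Since $X$ is complete, Ekeland's variational principle \cite{Eke} gives $y$ such that $g(y)+\delta d(x,y)\le g(x)$ and $g(y')\ge g(y)-\delta d(y,y')$ for all $y'$. Then $y\in M$, and both assertions follow.
\end{proof}

\begin{proposition}\label{prop-flat}
Suppose that $\lambda_i$ is interior to $C$. The union $N$ of the Weyl chambers from the points of $M_\Lambda$ to $c_i$ is convex, and $r_i$ is isometric on $N$.
\end{proposition}

\begin{proof}
Write $\lambda_i$ as a combination, with positive coefficients, of the generators $\omega$ of the extreme rays of $C$. Then $f_\Lambda$ is a sum of convex functions which includes a positive multiple of each $-\sca{\omega}{r_i}$. The sum is constant on the convex set $M_\Lambda$, so each term is affine along the geodesics of $M_\Lambda$. Hence so is $r_i$.

Let $\gamma:[0,1]\to M_\Lambda$ be a geodesic and let $u,u'\in C$. Let $\sigma(s)$ be the point with coordinate $(1-s)u+su'$ in the Weyl chamber from $\gamma(s)$ to $c_i$. Then $r_i\circ\sigma$ is affine. By compactness, $\gamma$ is a finite union of segments each lying in a flat with $c_i$ in its boundary. The corresponding pieces of $\sigma$ lie in the same flats, on which $r_i$ is isometric. So $\sigma$ has length $|r_i(\sigma(1))-r_i(\sigma(0))|$. As $r_i$ is $1$-Lipschitz, $\sigma$ is a geodesic and $r_i$ preserves the distance between its endpoints. These endpoints are arbitrary points of $N$.
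\end{proof}

We will also use an immediate consequence of the equality $f_{\Lambda+\Lambda'}=f_\Lambda+f_{\Lambda'}$. If $M_\Lambda$ and $M_{\Lambda'}$ are nonempty, then
\begin{equation}\label{eq-sum}
M_\Lambda\cap M_{\Lambda'}\ne\emptyset\iff H(\Lambda+\Lambda')=H(\Lambda)+H(\Lambda'),
\end{equation}
and in this case $M_\Lambda\cap M_{\Lambda'}=M_{\Lambda+\Lambda'}$. The same holds for three weights.

\section{The triple ratio polyhedron}

In this section we prove Theorem \ref{thm-structure}, and then relate $E(T)$ to algebraic invariants.

\subsection{The polyhedron and its faces}\label{ss-poly}

\begin{proof}[Proof of Theorem \ref{thm-structure}(i) and (ii)]
For $q\in\Aa^3$, put
\[g_q=\max_{i,\omega}\sca{\omega}{-r_i-q_i},\]
where $\omega$ runs over generators of the extreme rays of $C$. Then $q\in E(T)$ if and only if $g_q$ takes a nonpositive value. The functions $-\sca{\omega}{r_i}$ are convex, so $E(T)$ is convex. If $q$ is in the closure of $E(T)$, then $\inf g_q\le0$, and Lemma \ref{lem-attain} gives $q\in E(T)$. Thus $E(T)$ is closed and convex. The infimum of $\sca{\Lambda}{\cdot}$ on it is $H(\Lambda)$ for $\Lambda\in C^3$, and $-\infty$ otherwise. So $E(T)$ is defined by the inequalities $\sca{\Lambda}{q}\ge H(\Lambda)$, $\Lambda\in C^3$.

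Suppose that $H(\Lambda)$ is finite. By Lemma \ref{lem-attain} there is $x\in M_\Lambda$. The triple $T(x)$ is semistable for every weight in the smallest cone of $\mathcal F$ containing $\Lambda$. Write $\Lambda=\sum n_j\Lambda_j$, where $n_j\ge0$ and the $\Lambda_j\in\mathcal R$ generate this cone. Then $x$ minimizes each $f_{\Lambda_j}$, so $H(\Lambda)=\sum n_jH(\Lambda_j)$. The inequality for $\Lambda$ therefore follows from those for the $\Lambda_j$. This proves (i).

The points of $E_\Lambda$ are the $b(x)+\kappa$ with $x\in M_\Lambda$, $\kappa\in(C^\vee)^3$ and $\sca{\Lambda}{\kappa}=0$. If $\lambda_i$ is interior to $C$, this forces $\kappa_i=0$. Hence $Q=r_i(M_\Lambda)$ equals $-\pr_i(E_\Lambda)$, and is a polyhedron. For $x\in M_\Lambda$, the set $\Sigma_xM_\Lambda$ is a subcomplex of $\Sigma_xX$. By \eqref{eq-local}, the tangent cone of $Q$ at $r_i(x)$ is thus a union of faces of Weyl chambers of $\Aa$. Apply this at relative interior points of $Q$ and of its facets. We find that $Q$ and its facets are parallel to intersections of walls of their own dimensions, so $Q$ is a Weyl polyhedron. The rest of (ii) is Proposition \ref{prop-flat}.
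\end{proof}

\subsection{The three flats and the core}\label{ss-flats}

\begin{proof}[Proof of Theorem \ref{thm-structure}(iii) and (iv)]
On $A_{12}$ the map $r_2-w_0r_1$ is constant. Since $w_0\rho=-\rho$, the function $f_{12}=f_{(\rho,\rho,0)}$ is constant on $A_{12}$. It does not increase under the projection to $A_{12}$, so $A_{12}\subset M_{(\rho,\rho,0)}$. The map $r_1$ is injective on the latter set, and $r_1(A_{12})=\Aa$. Hence the two sets are equal.

The flats $A_{12}$ and $A_{13}$ meet, because they share an ideal chamber. The assertions about $A_{12}\cap A_{13}$ and $I$ now follow from \eqref{eq-sum} and from
\[2f_\brho=f_{12}+f_{23}+f_{31}.\]
This identity also shows that $f_\brho$ is bounded below, so $M_\brho\ne\emptyset$, and that each $f_{ij}$ is bounded on $M_\brho$. By Lemma \ref{lem-attain}, $M_\brho$ stays at bounded distance from each $A_{ij}$.

If $M_\brho$ is not compact, it contains a ray by (ii), and the endpoint of this ray lies in all three $\bord A_{ij}$. Conversely, along a ray to such a common point each $f_{ij}$ is bounded and convex, hence nonincreasing. So $M_\brho$ contains a ray. This proves (iii).

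Let $T$ be generic. For regular $\Lambda$ we have $E_\Lambda=b(M_\Lambda)$ and $M_\Lambda=b^{-1}(E_\Lambda)$, and $b$ multiplies distances on $M_\Lambda$ by $\sqrt3$. In particular $E_\brho$ is a bounded face, so $E(T)$ contains no line. Every bounded face is of the form $E_\Lambda$ with $\Lambda$ interior to $\{H>-\infty\}$, and such a $\Lambda$ is regular. Hence $b$ is a continuous bijection from the core, which is compact, to the union of the bounded faces.

Each unbounded face of $E(T)$ deformation retracts onto its relative boundary. Performing these retractions in order of decreasing dimension retracts $E(T)$ onto the union of its bounded faces. This union is therefore contractible.
\end{proof}

The arguments for (iii) apply with $\rho$ replaced by any $\lambda$ interior to $C$ such that $w_0\lambda=-\lambda$. Applied to $\Cone(\Sigma)$, they show that a generic triple in a spherical building $\Sigma$ is stable for $(\lambda,\lambda,\lambda)$.

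\subsection{The polyhedron from algebraic invariants}\label{ss-alg}
We use the setting of Section \ref{ss-BT}. Let $B$ be the standard Borel subgroup and $U$ its unipotent radical. The algebra $k[(G/U)^3]^G$ is graded by dominant integral weights. Let $s_1,\dots,s_l$ be homogeneous generators, of degrees $\Lambda_1,\dots,\Lambda_l$. Write $c_i=g_iB$ with $g_i\in G(\KK)$, and normalize the retractions by $r_i(g_ix)=x$ for $x\in\Aa$. The following is an instance of the principle of \cite{Bur}.

\begin{proposition}
The polyhedron $E(T)$ is defined by the inequalities
\[\sca{\Lambda_j}{q}\ge\log|s_j(g_1,g_2,g_3)|,\qquad j=1,\dots,l.\]
\end{proposition}

\begin{proof}
Let $x=\gamma\cdot0$ with $\gamma\in G(\KK)$. Write $\gamma^{-1}g_i=\kappa_it^{y_i}u_i$ with $\kappa_i\in G(\OO)$ and $u_i\in U(\KK)$. Then $r_i(x)=-y_i$. So an invariant $s$ of degree $\Lambda$ satisfies
\[\log|s(g_1,g_2,g_3)|=f_\Lambda(x)+\log|s(\kappa_1,\kappa_2,\kappa_3)|\le f_\Lambda(x),\]
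with equality if and only if $s$ does not vanish at $T(x)$. Hence the stated inequalities hold on $E(T)$.

Conversely, let $\Lambda\in\mathcal R$ have $H(\Lambda)$ finite. We may assume that $\Lambda$ is integral. At a point $x\in M_\Lambda$ the triple $T(x)$ is semistable. So some monomial $\prod s_j^{n_j}$, of degree $N\Lambda$ with $N>0$, does not vanish at $T(x)$. Then $NH(\Lambda)=\sum n_j\log|s_j(g_1,g_2,g_3)|$, and the inequality for $\Lambda$ follows from the stated ones.
\end{proof}

For $\SL_3$, represent $p_i$ by a vector and $D_i$ by a linear form. The generators are the six $D_i(p_j)$, $i\ne j$, and the determinants $\det(p)$ and $\det(D)$. They satisfy
\[\det(p)\det(D)=D_1(p_2)D_2(p_3)D_3(p_1)+D_1(p_3)D_2(p_1)D_3(p_2).\]
Up to translation, the polyhedron of a generic triple is thus given by $\log|Z|$ and $\log|1+Z|$, where $Z$ is the algebraic triple ratio. These are the data of the geometric triple ratio of \cite{Par15}.

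\section{Proof of the classification}

From now on $W$ is crystallographic and $\Lambda$ is regular.

\subsection{Split triples}
Let $\Sigma$ be a spherical building. Let $S\subset\Sigma$ be a singular sphere, identified by a chart with the unit sphere of an intersection of walls $\zz$. The union of the apartments containing $S$ is a join $S*Y$, where $Y$ is a spherical building modeled on $(\zz^\perp,W_\zz)$. The parallel set of $\zz$ in $\Cone(\Sigma)$ is $\zz\times\Cone(Y)$; see \cite[\S3.6, \S4.8]{KL}.

We say that a triple $(d_i)$ is \emph{split along $S$ in position $(w_i)$} if each $d_i$ lies in an apartment containing $S$, and equals $w_iC$ in a chart of this apartment extending the given identification. It then induces a triple of chambers of $Y$. We give the induced triple the weights obtained by projecting the $\mu_i=w_i\lambda_i$ to $\zz^\perp$. The slope of $(d_i)$ restricts to $-\sca{\sum\mu_i}{\cdot}$ on $S$, and to the slope of the induced triple on $Y$.

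\begin{lemma}\label{lem-split}
A triple split along $S$ is semistable with zero set exactly $S$ if and only if $\sum\mu_i\perp\zz$ and the induced triple is stable.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds. On $\Pi=\zz\times\Cone(Y)$ the function $f_\Lambda$ is nonnegative and vanishes exactly on $\zz$. It does not increase under the projection to $\Pi$, so its minimum on $\Cone(\Sigma)$ is $0$. By Proposition \ref{prop-flat}, its minimal set is isometric to a closed convex subset of $\Aa$. This set contains $\zz$, so it is a union of flats parallel to $\zz$. It therefore lies in $\Pi$, and equals $\zz$.
\end{proof}

\begin{lemma}\label{lem-faces}
Suppose that $M=M_\Lambda$ is nonempty, and identify it with $r_1(M)$. There are $w_1=1,w_2,w_3\in W$ such that each $r_i-w_i^{-1}r_1$ is constant on $M$. If $x$ is a relative interior point of a face $M'$ of $M$, then $\Sigma_xM'$ is a singular sphere, and $T(x)$ is split along it in position $(w_i)$.
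\end{lemma}

\begin{proof}
We may assume that $M'$ is not a point. The sphere $S'=\Sigma_xM'$ is a face of the subcomplex $\Sigma_xM$, hence a subcomplex. Let $v$ be interior to a maximal simplex $\sigma$ of $S'$, and let $v'$ be its antipode in $S'$. Let $\xi$ be interior to $c_i(x)$.

Since $r_i$ is affine on $M$, we have $\cos\sphericalangle(v,\xi)+\cos\sphericalangle(v',\xi)=0$. So $v,\xi,v'$ lie on a geodesic of length $\pi$, and hence in an apartment. This apartment contains $c_i(x)$, $\sigma$ and $v'$. It also contains $S'$, which is the union of the geodesics from $v$ to $v'$ starting in $\sigma$.

By \eqref{eq-local}, we may choose a chart of this apartment that agrees with the derivative of $r_1$ on $\sigma$, hence on $S'$. If $c_i(x)=wC$ in this chart, then the derivative of $r_i$ along $S'$ is $w^{-1}$. For $M'=M$ we define $w_i=w$, and we may take $w_1=1$. The affine map $r_i-w_i^{-1}r_1$ is then constant on $M$. For any other face it follows that $w^{-1}=w_i^{-1}$ on $S'$. After changing the chart by an element fixing $S'$, we get $w=w_i$.
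\end{proof}

\subsection{The complex model}\label{ss-model}
Fix a $\Lambda$-admissible type $\tau$. In this subsection all groups are complex. Let $L\subset G$ be the Levi subgroup whose roots are those orthogonal to $\zz$, and let $S$ be the unit sphere of $\zz$ in the building of $G$. The apartments containing $S$ correspond to the maximal tori of $L$.

By admissibility, the building of $L$ contains a stable triple. So we can choose Borel subgroups $B_i=l_iw_iBw_i^{-1}l_i^{-1}$, with $l_i\in L$, that induce a stable triple. The triple $(B_i)$ is split along $S$ in position $(w_i)$. By Lemma \ref{lem-split} it is semistable, with zero set $S$.

Let $\nu\in\zz$ be a unit vector with $\Phi(\nu)\neq\emptyset$. Let $N^\pm$ be the unipotent groups with roots $\Phi(\pm\nu)$, and let $\nn^\pm$ be their Lie algebras. The Levi subgroup $L'$ associated with $\zz'=\zz\cap\nu^\perp$ is generated by $L$, $N^+$ and $N^-$. In its building, $\nu$ and $-\nu$ are opposite vertices, with stabilizers $P=LN^+$ and $LN^-$.

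\begin{lemma}\label{lem-count}
Let $\bb_i$ be the Lie algebra of $B_i$.
\begin{enumerate}
\item The map $\nn^-\to\bigoplus_i\nn^-/(\nn^-\cap\bb_i)$ is injective, and its cokernel has dimension $e(\nu)$.
\item If $e(\nu)=0$, a general triple of Borel subgroups of $L'$ has the form $(gp_i\cdot(B_i\cap L'))_i$ with $g\in L'$ and $p_i\in P$.
\item If $e(\nu)>0$, there are $n_1,n_2,n_3\in N^-$ such that $(n_i\cdot B_i)_i$ is not in the $N^-$-orbit of $(B_i)_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be in the kernel of the map in (i). Then $n=\exp\eta$ fixes the three chambers $B_i$, so it preserves the zero set $S$. It also preserves the retraction centered at $B_1$, which is injective on $S$. Hence $n$ fixes $\nu$, and so $n\in P\cap N^-=\{1\}$. This proves injectivity.

Since $L$ normalizes $\nn^-$, the dimension of $\nn^-/(\nn^-\cap\bb_i)$ is the number of $\alpha\in\Phi(\nu)$ with $\sca{\alpha}{\mu_i}>0$. As $\dim\nn^-=|\Phi(\nu)|$, we get (i).

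Consider the map $(g,p_1,p_2,p_3)\mapsto(gp_i\cdot(B_i\cap L'))_i$. Each $\bb_i$ is stable under the center of $L$, so it is the direct sum of its weight spaces for this center. The cokernel of the differential at the identity is therefore the cokernel in (i). If it vanishes, the map is dominant, which gives (ii). If it does not, then the product of the three orbits $N^-\cdot B_i$ has dimension larger than $\dim N^-$, which gives (iii).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm-class}(i)]
By Theorem \ref{thm-structure}, $M=M_\Lambda$ is a Weyl polyhedron. Let $\zz$ be its direction, and let the $w_i$ be given by Lemma \ref{lem-faces}. At a relative interior point $x$ of $M$, the triple $T(x)$ is split along its zero set $\Sigma_xM$. By Lemma \ref{lem-split}, we have $\sum\mu_i\perp\zz$, and the induced triple is stable. The weights of the induced triple are regular, and it remains stable for nearby weights. By Theorem \ref{thm-KLM} its weights are interior to $\Gamma(W_\zz)$. So $\tau=(\zz,w_1,w_2,w_3)$ is admissible.

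Let $M'$ be a facet of $M$, with outward unit normal $\nu\in\zz$ and direction $\zz'=\zz\cap\nu^\perp$. We must show that $e(\nu)>0$. Let $y$ be a relative interior point of $M'$. By Lemma \ref{lem-faces}, $T(y)$ is split along $S'=\Sigma_yM'$, and induces a triple in a building $Y'$ with Weyl group $W_{\zz'}$.

The zero set of $T(y)$ is the hemisphere $\Sigma_yM$. It meets $Y'$ in a single vertex, the inward normal $-\nu$. All other vertices of $Y'$ have positive slope. Now replace $\lambda_1$ by $\lambda_1+\varepsilon\nu$, with $\varepsilon>0$ small. The slope at the inward normal becomes
\[-\sca{\textstyle\sum\mu_i+\varepsilon\nu}{-\nu}=\varepsilon .\]
The other vertex slopes come from finitely many linear forms, so they remain positive. By Theorem \ref{thm-KLM}, the new weights of the induced triple lie in $\Gamma(W_{\zz'})$. A general triple of Borel subgroups of $L'$ is thus semistable for these weights.

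If $e(\nu)=0$, such a triple has the form given in Lemma \ref{lem-count}(ii). Its slope at the vertex $g\nu$ equals the slope of $(B_i\cap L')_i$ at $\nu$, which is $-\varepsilon$. This is a contradiction. Since $e(\nu)\ge0$ by Lemma \ref{lem-count}(i), we conclude that $e(\nu)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}(ii)]
Let $Q\subset\zz$ be the set \eqref{eq-shape}, and let $R$ be the set of outward unit normals of its facets. View $Q$ in the standard flat of the building of $G$ over $\KK=\CC((t^\RR))$. For each $\nu\in R$, choose $n_{1,\nu},n_{2,\nu},n_{3,\nu}$ as in Lemma \ref{lem-count}(iii). Fix an order on $R$ and put
\[g_i=\prod_{\nu\in R}t^{a_\nu\nu}\,n_{i,\nu}\,t^{-a_\nu\nu},\qquad c_i=g_i\cdot B_i .\]

Let $x\in Q$. By \eqref{eq-conj}, the element $t^{-x}g_it^x$ lies in $G(\OO)$. Its reduction is the product of the $n_{i,\nu}$ over those $\nu$ with $\sca{\nu}{x}=a_\nu$. Moreover $t^x$ is central in $L(\KK)$, so it fixes $B_i$. Identifying $\Sigma_xX$ with the building of $G(\CC)$ by means of $t^x$, we obtain:
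\begin{itemize}
\item $T(x)=(B_i)_i$ if $x$ is in the relative interior of $Q$;
\item $T(x)=(n_{i,\nu}\cdot B_i)_i$ if $x$ is in the relative interior of the facet with normal $\nu$.
\end{itemize}
The first case shows that $Q\subset M_\Lambda$, and that $\Sigma_xM_\Lambda=S$ at relative interior points of $Q$. So $M_\Lambda$ has the same dimension as $Q$. It also shows that $r_i$ has linear part $w_i^{-1}$ on $Q$.

Suppose that $M_\Lambda\ne Q$. Then some relative interior point $y$ of a facet of $Q$ lies in the relative interior of $M_\Lambda$. Let $\nu$ be the normal of this facet and $S'$ its tangent sphere at $y$, and use the notation of Section \ref{ss-model}. The sphere $S''=\Sigma_yM_\Lambda$ contains the hemisphere $S'*\{-\nu\}$ of $S$. So $S''=S'*\{-\nu,\nu''\}$, where $\nu''$ is opposite to $-\nu$ in the building of $L'$. The group $N^-$ fixes this hemisphere, and acts transitively on the vertices opposite to $-\nu$ in that building. Hence $S''=nS$ for some $n\in N^-$.

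By Lemma \ref{lem-faces}, $T(y)$ is split along $S''$. So each Borel subgroup $n^{-1}n_{i,\nu}\cdot B_i$ contains a maximal torus of $L$. It is then fixed by the central one-parameter subgroup of $L$ in the direction $\nu$. This subgroup fixes $B_i$ and contracts the orbit $N^-\cdot B_i$ to $B_i$. Therefore $n_{i,\nu}\cdot B_i=n\cdot B_i$ for all $i$, contrary to the choice of the $n_{i,\nu}$. Thus $M_\Lambda=Q$.

If $Q$ is bounded, apply Lemma \ref{lem-perturb} to a ball containing $Q$ in its interior. The function $f_\Lambda$ is unchanged on this ball and is convex. So its minimal set is still $Q$, and the type is unchanged.
\end{proof}

\subsection{The central polytope}
Let $\tau$ be $\brho$-admissible. We first check that \eqref{eq-shape} is bounded when all the $a_\nu$ are finite. For each nonzero projection $\beta$ of a root to $\zz$, let $e_\beta$ be the sum of $m(\alpha)-1$ over the roots $\alpha$ projecting to $\beta$. The map in Lemma \ref{lem-count}(i) respects the weight spaces of the center of $L$, so $e_\beta\ge0$. Since $m(\alpha)+m(-\alpha)=3$, we have $e_\beta+e_{-\beta}>0$. So the $\beta$ with $e_\beta>0$ span $\zz$. Finally, $\sum e_\beta\beta$ is the projection to $\zz$ of
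\[\sum_{\alpha\in\Phi}(m(\alpha)-1)\alpha=2(w_1\rho+w_2\rho+w_3\rho),\]
and this projection is zero. Hence the $\nu$ with $e(\nu)>0$ positively span $\zz$, as required.

\begin{proof}[Proof of Corollary \ref{cor-types}]
(i) If $I\neq\emptyset$, then $I=M_\brho$ is a Weyl polytope. The map $r_j-w_0r_i$ is constant on $A_{ij}$. Going around the three flats, we see that $r_1-w_0^3r_1=r_1-w_0r_1$ is constant on $I$. So $r_1(I)$ is parallel to a subspace of $\Fix(w_0)$.

Conversely, let $Q$ be a Weyl polytope with direction $\zz\subset\Fix(w_0)$, and let $\tau=(\zz,1,1,1)$. Then $\rho\perp\zz$, and $w_0$ is the longest element of $W_\zz$. By the remark ending Section \ref{ss-flats}, a generic triple in the building of $L$ is stable for $\brho$. Hence $\tau$ is admissible. We use such a generic triple to construct the $B_i$, which are then pairwise opposite in $G$.

We have $m(\alpha)=3$ for positive roots and $m(\alpha)=0$ for negative ones. The element $w_0$ preserves $\Phi(\nu)$ and exchanges positive and negative roots, so $e(\nu)=|\Phi(\nu)|/2$. Thus $Q$ is a $\tau$-polyhedron. For the generic triple constructed above, $T(x)$ is pairwise opposite at relative interior points $x$ of $Q$. These points lie in $I$, so $I=M_\brho=Q$.

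(ii) A type with $\zz=\Aa$ is admissible if and only if $\sum w_i\rho=0$. Then $m(\alpha)\in\{1,2\}$ for every root, and the first assertion follows from Theorem \ref{thm-class}.

In type $A_{n-1}$ with $n$ even, the coordinates of $\rho$ lie in $\frac12+\mathbb Z$, so three of them never sum to zero. For $n=2h+1$ they are the integers $j\in[-h,h]$. Put $j'=j+h$ if $j\le0$, and $j'=j-h-1$ if $j>0$. Then $j\mapsto j'$ and $j\mapsto-j-j'$ are permutations of these integers, which gives a solution.
\end{proof}

\subsection{Complements}\label{ss-compl}
We first make the list of central polytopes explicit in type $A_{n-1}$. A type amounts to three partitions $\{1,\dots,n\}=J^i_1\sqcup\dots\sqcup J^i_p$, $i=1,2,3$, with $|J^i_s|=n_s$ independent of $i$, up to renumbering the blocks. It is $\brho$-admissible when, for each $s$, the three lists $(\frac{n+1}2-a)_{a\in J^i_s}$ have total sum zero and satisfy Horn's inequalities strictly. The corresponding polytopes are
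\[\{x\in\RR^p/\RR(1,\dots,1):\ x_s-x_u\le a_{su}\text{ whenever }e_{su}>0\},\]
where
\[e_{su}=\sum_{i=1}^3\#\{(a,a')\in J^i_s\times J^i_u:\ a<a'\}-n_sn_u .\]
For a block of size two, the strict Horn inequalities are the strict triangle inequalities for the differences between the two elements of each $J^i_s$.

For $n=3$ there are four admissible types. The first has a single block and gives a point. The second has the blocks $\{2\}$ and $\{1,3\}$ in each flag, and gives a segment. In both cases the germs are pairwise opposite at relative interior points, so $M_\brho=I$. (In the first case, an incidence $p_i\in D_j$ between germs would give a nonpositive slope at $p_i$.)

The last two types are given by the two cyclic orders, and give singular triangles. At an interior point the germs of the $p_i$ form a frame, and so do those of the $D_i$. Hence $A_p\cap A_D\ne\emptyset$. These two flats are the minimal sets for the weights $(\omega,\omega,\omega)$, where $\omega$ is one of the two fundamental weights. The two weights have sum $\brho$, so $M_\brho=A_p\cap A_D$ by \eqref{eq-sum}. This is the alternative of \cite{Par15}.

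For $n=4$ the blocks have even size, so the central polytope is a point or a segment. There are ten types of segments. Up to permuting the flags, one of the two blocks $(J^1,J^2,J^3)$ is
\[(14,14,14),\qquad(13,14,24)\qquad\text{or}\qquad(12,24,24).\]

We end by showing that the list of the polyhedra $E(T)$ depends on the building. The same phenomenon is known for tropical Grassmannians \cite{SS}.

\begin{proposition}
In type $A_6$, the sets of polyhedra $E(T)$ of generic triples over $\CC((t^\RR))$ and over $\overline{\mathbb F}_2((t^\RR))$ are different, even up to translation.
\end{proposition}

\begin{proof}
Let $G=\SL_n$ over $k((t^\RR))$, and choose a basis in which $A_{12}$ is the standard flat. Let $\omega_d$ be the $d$th fundamental weight. Let $P_J$, for $|J|=d$, be the Pl\"ucker coordinates of the $d$-dimensional subspace of the flag $c_3$. Up to a constant, the restriction of $-\sca{\omega_d}{r_3}$ to $A_{12}$ is
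\[\varphi(x)=\max_J\Bigl(\log|P_J|-\sum_{j\in J}x_j\Bigr).\]
The polyhedron $E(T)$ determines $\varphi$ up to translations. Indeed, $\varphi(x)$ is the minimum of $\sca{\omega_d}{q_3}$ over the $q\in E_{(\rho,\rho,0)}$ with $q_1=-r_1(x)$.

The sets $J$ attaining the maximum at $x$ correspond to the vertices of the subdifferential of $\varphi$ at $x$. They are the bases of the matroid of the $d$-dimensional subspace of $c_3(x)$, which is a subspace of $k^n$. So every matroid obtained in this way is realizable over $k$. Conversely, by Lemma \ref{lem-perturb}, every matroid of rank $d$ on $n$ elements that is realizable over $k$ is obtained from a generic triple. The Fano matroid, with $n=7$ and $d=3$, is realizable exactly in characteristic $2$.
\end{proof}

\begin{thebibliography}{KLM2}

\bibitem[Bal]{Bal} A. Balser, \emph{Polygons with prescribed Gauss map in Hadamard spaces and Euclidean buildings}, Canad. Math. Bull. 49 (2006).

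\bibitem[BK]{BK} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006).

\bibitem[BG]{BG} J. Bella\"iche and P. Graftieaux, \emph{Repr\'esentations sur un anneau de valuation discr\`ete complet}, Math. Ann. 334 (2006).

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[Bur]{Bur} J.-F. Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Internat. Math. Res. Notices (1992).

\bibitem[CL]{CL} C. Ciobotaru and C. Le Bars, \emph{The geometry of triples of antipodal ideal chambers of affine buildings}, arXiv:2608.04520.

\bibitem[Dre]{Dre} A. Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups}, Adv. Math. 53 (1984).

\bibitem[Eke]{Eke} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974).

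\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[GO]{GO} R. Gotou and Y. Okuyama, \emph{Semistable reductions and minimalities of invariants for group scheme actions on projective schemes}, arXiv:2604.25659.

\bibitem[KLM1]{KLM1} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009).

\bibitem[KLM2]{KLM2} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009). Numbering as in arXiv:math/0406305.

\bibitem[KL]{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997).

\bibitem[Mar]{Mar} G. Martone, \emph{Positive configurations of flags in a building and limits of positive representations}, arXiv:1804.02587.

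\bibitem[Par00]{Par00} A. Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. 262 (2000). English translation in Innov. Incidence Geom. 20 (2023).

\bibitem[Par15]{Par15} A. Parreau, \emph{On triples of ideal chambers in $A_2$-buildings}, arXiv:1504.00285.

\bibitem[SS]{SS} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004).

\bibitem[SW]{SW} K. Stern and S. Wewers, \emph{Models of hypersurfaces and Bruhat--Tits buildings}, arXiv:2501.02638.

\bibitem[Str]{Str} K. Struyve, \emph{(Non)-completeness of $\RR$-buildings and fixed point theorems}, Groups Geom. Dyn. 5 (2011).

\end{thebibliography}

\end{document}
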